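\documentclass[10pt]{article}
\usepackage[top=1.5in, bottom=1.5in, left=1.35in, right=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\langle}
\newcommand{\pp}{\rangle}
\newcommand{\llp}{(\!(}
\newcommand{\rlp}{)\!)}
\newcommand{\lp}{[\![}
\newcommand{\rp}{]\!]}

\begin{document}

\title{Affine Grassmannians for Triality Groups via Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
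\maketitle

\begin{abstract}
We give a short proof of Zhao's description of the affine Grassmannian of the ramified triality group as a functor of lattices in a twisted composition algebra. Locally, each such lattice is built from a subalgebra of rank two by two Cayley--Dickson doublings. We also check that the functor of lattices needs no sheafification.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field, and let $\scrG$ be an affine group scheme over $k\lp t\rp$ with generic fiber $\scrG_\eta$. Its loop group and its positive loop group are the functors on $k$-algebras
\[
L\scrG_\eta(R)=\scrG_\eta(R\llp t\rlp),\qquad L^+\scrG(R)=\scrG(R\lp t\rp),
\]
and its affine Grassmannian is the fpqc quotient $\Gr_\scrG=L\scrG_\eta/L^+\scrG$. For parahoric $\scrG$, the theory of these quotients is due to Pappas and Rapoport \cite{PR}.

One would like to describe $\Gr_\scrG$ by lattices in a fixed vector space. Lusztig \cite{Lu} used lattices in the Lie algebra. For classical groups the standard representation can be used; see G\"ortz \cite{Go} for symplectic groups and \cite{PR} for unitary groups. Zhao \cite{Z1} found such a description for the ramified triality group, a form of $\mathrm{Spin}_8$ of type ${}^3D_4$, and later treated $G_2$ by a similar method \cite{Z2}. The purpose of this paper is to simplify the proof in the triality case.

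Assume that $\mathrm{char}(k)\neq 2,3$ and that $k$ contains a primitive cube root of unity $\xi$. Put $u^3=t$. For a $k$-algebra $R$, the split octonions give rise to a twisted composition algebra $V_R\cong R\llp u\rlp^8$, with product $*$, quadratic form $q$, bilinear form $\bb\ ,\ \pp$ and standard lattice $\LL_R$ (\S 2). The triality group is the group of automorphisms of this algebra, and $\scrG$ is its model defined by the standard lattice (\S 3). Zhao's theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{Z1}}]\label{main}
For a $k$-algebra $R$, let $\scrF(R)$ be the set of $R\lp u\rp$-lattices $L\subset V_R$ with the following properties, where a bar denotes reduction modulo $uL$.
\begin{itemize}
\item[(1)] $L$ is self-dual for $\bb\ ,\ \pp$.
\item[(2)] $L*L\subset L$.
\item[(3)] Some $a\in L$ satisfies $q(a)=0$ and $\bb a*a,a\pp=1$.
\item[(4)] For this $a$ and $e=a+a*a$, we have $\overline{e*x}=-\bar x=\overline{x*e}$ whenever $x\in L$ and $\bb \bar x,\bar e\pp=0$.
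\end{itemize}
Then there is an $L\scrG_\eta$-equivariant isomorphism $L\scrG_\eta/L^+\scrG\simeq\scrF$.
\end{thm}

The main task is to show that each $L\in\scrF(R)$ is locally isomorphic to $\LL_R$. Following Springer \cite[\S 4.5]{SV}, Zhao splits $L$ into the plane spanned by $a$ and $a*a$ and two isotropic summands of rank three. Over a henselian local ring, he normalizes a semilinear operator on each summand by non-abelian Galois cohomology. He then computes the multiplication table block by block, with the help of an alternating trilinear form.

We replace these steps by a single one, carried out twice. If $D\subset L$ is a subalgebra and $v\perp D$ satisfies $q(v)=1$ and $v*e=-v$, then the product on $D\oplus D*v$ is determined by the product on $D$. Such a vector $v$ is obtained by averaging three terms. Two doublings lead from rank two to rank eight. The argument uses only the basic identities of the product, and it works Zariski locally on $\Spec R$.

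Doubling is the classical way to classify unital composition algebras; see \cite[Ch.~1]{SV} and \cite[\S 33]{KMRT}. Our observation is that it applies directly to the twisted product on a lattice. The operator of order three over which we average is familiar from the work of Petersson and of Elduque and P\'erez on idempotents in symmetric composition algebras (see \cite[\S 34]{KMRT}), and closely related operators appear in \cite[\S 5]{Z1}. The reduction to a local statement follows \cite[\S 4]{PR} and \cite{Z1}.

This local argument, like the one in \cite{Z1}, identifies $\Gr_\scrG$ with the sheafification of $\scrF$. Since (3) asks for an element $a$ defined over $R$ itself, it is not obvious that $\scrF$ is already a sheaf. This point is not discussed in \cite{Z1}, and we settle it at the end of \S 5. There, and only there, we use a theorem of \v{C}esnavi\v{c}ius \cite{Ce} on the split group $\SO_8$.

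\section{Twisted composition algebras}

Let $C$ be the split octonion algebra over $k$, with unit $\eps$ and norm $q$. Put $\bb x,y\pp=q(x+y)-q(x)-q(y)$ and $x^c=\bb x,\eps\pp\eps-x$. The para-Cayley product is $x\star y=x^cy^c$. Thus $\eps\star x=x\star\eps=x^c$. The following standard identities \cite[\S 34]{KMRT} hold in $C\otimes_kR$ for every $k$-algebra $R$:
\begin{equation}\label{sym}
\begin{gathered}
q(x\star y)=q(x)q(y),\qquad \bb x\star y,z\pp=\bb y\star z,x\pp,\\
x\star(y\star x)=q(x)y=(x\star y)\star x.
\end{gathered}
\end{equation}

\begin{lm}\label{para}
Let $x\in C\otimes_kR$.
\begin{itemize}
\item[(1)] The map $y\mapsto x\star y$ has trace $-3\bb x,\eps\pp$.
\item[(2)] If $q(x)=0$ and $\bb x,\eps\pp=1$, then $x+x\star x=\eps$ and $\bb x\star x,x\pp=1$.
\end{itemize}
\end{lm}

\begin{proof}
(1) We have $x\star y=\bb y,\eps\pp x^c-x^cy$, and the first term has trace $\bb x,\eps\pp$. The maps $y\mapsto xy$ and $y\mapsto x^cy$ are adjoint and their sum is the scalar $\bb x,\eps\pp$, so each has trace $4\bb x,\eps\pp$.

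(2) We have $0=x\star(\eps\star x)=x\star(\eps-x)=\eps-x-x\star x$, and $\bb \eps-x,x\pp=1$.
\end{proof}

Since $C$ is split, we can fix $a_0\in C$ with $q(a_0)=0$ and $\bb a_0,\eps\pp=1$.

Let $\rho$ be the automorphism $u\mapsto\xi u$ of $R\llp u\rlp$, and let $\theta=\rho^2$. The $\rho$-invariants of $R\lp u\rp$ are $R\lp t\rp$. Put
\[
V_R=C\otimes_kR\llp u\rlp,\qquad \LL_R=C\otimes_kR\lp u\rp,\qquad x*y=\rho(x)\star\theta(y),
\]
where $\rho$ and $\theta$ act on the second tensor factor. The product $x*y$ is $\rho$-linear in $x$ and $\theta$-linear in $y$. Substitution in \eqref{sym} gives
\begin{gather}
q(x*y)=\rho(q(x))\,\theta(q(y)),\qquad \bb x*y,z\pp=\rho\bb y*z,x\pp=\theta\bb z*x,y\pp,\label{form}\\
x*(y*x)=\rho(q(x))\,y,\qquad (x*y)*x=\theta(q(x))\,y.\label{flex}
\end{gather}
Linearizing \eqref{flex}, we get
\begin{equation}\label{lin}
x*(y*z)+z*(y*x)=\rho(\bb x,z\pp)\,y,\qquad (x*y)*z+(z*y)*x=\theta(\bb x,z\pp)\,y.
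\end{equation}

\begin{lm}\label{plane}
Let $a\in V_R$ satisfy $q(a)=0$ and $\bb a*a,a\pp=1$, and put $b=a*a$, $e=a+b$. Then
\[
q(b)=0,\qquad a*b=b*a=0,\qquad b*b=a.
\]
In particular, $q(e)=1$ and $e*e=e$.
\end{lm}

\begin{proof}
The first two statements follow from \eqref{form} and \eqref{flex}. By \eqref{lin}, we have $b*(a*a)=a-a*(a*b)=a$.
\end{proof}

\section{Special orthogonal groups and triality}

As in \cite[\S 4]{Z1}, let $\scrG$ be the group scheme over $k\lp t\rp$ whose $S$-points are the elements of $\SO(C,q)(k\lp u\rp\otimes_{k\lp t\rp}S)$ that preserve $*$. Its generic fiber is the triality group. Thus
\[
L\scrG_\eta(R)=\{g\in\SO(V_R,q)\mid g(x*y)=g(x)*g(y)\text{ for all }x,y\in V_R\},
\]
and $L^+\scrG(R)$ is the stabilizer of $\LL_R$ in this group. The condition on the determinant is automatic. This is a classical part of the principle of triality (compare \cite[Ch.~3]{SV}), and we recall the argument.

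\begin{lm}\label{det}
An $R\llp u\rlp$-linear isometry $g$ of $V_R$ that preserves $*$ has determinant $1$.
\end{lm}

\begin{proof}
The linear isometries $g_1=\rho g\rho^{-1}$ and $g_2=\theta g\theta^{-1}$ satisfy $g(x\star y)=g_1(x)\star g_2(y)$. Since $(1-\det g)/2$ is idempotent, we may compute $\det g$ after base change from $R\llp u\rlp$ to an algebraically closed field $K$.

The variety of totally isotropic $4$-dimensional subspaces of $C_K$ has two components, and isometries of determinant $-1$ exchange them. Given an isotropic $x\neq0$, choose an isotropic $z$ with $\bb x,z\pp=1$. Linearizing \eqref{sym} gives $C_K=x\star C_K+z\star C_K$. Both summands are totally isotropic, so they have dimension $4$. As the projective quadric $q=0$ is connected, all the spaces $x\star C_K$ lie in one component. Now $g(x\star C_K)=g_1(x)\star C_K$, so $\det g=1$.
\end{proof}

\section{Affine Grassmannians for triality groups}

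A lattice in $V_R$ is a finitely generated projective $R\lp u\rp$-submodule $L$ with $L[u^{-1}]=V_R$. It has constant rank $8$. It is self-dual if $\bb\ ,\ \pp$ restricts to a perfect $R\lp u\rp$-valued pairing on $L$. Its base change along $R\to R'$ is $L_{R'}=L\otimes_{R\lp u\rp}R'\lp u\rp$. Lattices form an fpqc sheaf $\Lat$, the affine Grassmannian of $\GL_8$; see \cite[\S 1.1]{Zhu} or \cite[Proposition 1.6]{Ce}.

If $L$ satisfies (1) and (2), then $\bar L=L/uL$ inherits a perfect form and an $R$-bilinear product, which we write as $\star$. For $L=\LL_R$ we recover $C\otimes_kR$. Conditions (1)--(4) are stable under base change; for (4), note that $\bar L=R\bar e\oplus\bar e^\perp$ because $q(e)=1$. So $\scrF$ is a subfunctor of $\Lat$.

The map $g\mapsto g(\LL_R)$ embeds the presheaf $R\mapsto L\scrG_\eta(R)/L^+\scrG(R)$ equivariantly into $\Lat$. Hence $\Gr_\scrG$ is the subsheaf of lattices that are fpqc locally of the form $g(\LL)$ with $g$ in $L\scrG_\eta$. We prove Theorem \ref{main} in the following form.

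\begin{thm}\label{main2}
The subfunctors $\Gr_\scrG$ and $\scrF$ of $\Lat$ are equal. If $R$ is local, then $L\scrG_\eta(R)$ acts transitively on $\scrF(R)$.
\end{thm}

\begin{rk}
Conditions (3) and (4) are imposed together on one element $a$. Even in $\LL_R$, condition (4) does not hold for every $a$ as in (3). Indeed, for $a=\xi a_0$ we have $\bb e,\eps\pp=-1$. So $y\mapsto\bar e\star y$ has trace $3$ by Lemma \ref{para}, whereas (4) would give $-6$.
\end{rk}

To see that $\scrF$ needs no sheafification, we will apply the following result to the split group $H=\SO(C,q)$.

\begin{thm}[{\v{C}esnavi\v{c}ius \cite[Theorem 3.4 and Proposition 1.6]{Ce}}]\label{ces}
If $H$ is a split reductive group over $k$, then the presheaf $R\mapsto H(R\llp u\rlp)/H(R\lp u\rp)$ on $k$-algebras is an fpqc sheaf.
\end{thm}

\section{Proof of the main theorem}

We prove three statements.
\begin{itemize}
\item[(i)] If $g\in L\scrG_\eta(R)$, then $g(\LL_R)\in\scrF(R)$.
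\item[(ii)] If $L\in\scrF(R)$ and $\mathfrak p\in\Spec R$, then there are $f\in R\setminus\mathfrak p$ and $g\in L\scrG_\eta(R_f)$ with $L_{R_f}=g(\LL_{R_f})$.
\item[(iii)] Every lattice in $\Gr_\scrG(R)$ belongs to $\scrF(R)$.
\end{itemize}
By (i) and (ii), $\Gr_\scrG$ is the sheafification of $\scrF$, and (iii) then gives $\Gr_\scrG=\scrF$. If $R$ is local and $\mathfrak p$ is its maximal ideal, then $R_f=R$, so (ii) also gives the transitivity.

For (i), Lemma \ref{para}(2) shows that $\LL_R$ satisfies (1)--(4) with $a=a_0$ and $e=\eps$. These conditions are preserved by $g$.

\medskip
We turn to (ii). Fix $L\in\scrF(R)$ with its elements $a$, $b=a*a$ and $e=a+b$. By a \emph{subalgebra} of $L$ we mean a free $R\lp u\rp$-submodule $D$ of finite rank which contains $a$, is closed under $*$, and on which the form is perfect. Then $b,e\in D$ and $L=D\oplus D^\perp$. By \eqref{form}, both $D*D^\perp$ and $D^\perp*D$ lie in $D^\perp$.

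\begin{lm}\label{vector}
Let $D$ be a subalgebra of rank less than $8$. After replacing $R$ by $R_f$ for some $f\notin\mathfrak p$, there is $v\in D^\perp$ with $q(v)=1$ and $v*e=-v$.
\end{lm}

\begin{proof}
The module $D^\perp$ has positive rank and a perfect form, so it contains an element $z$ with $f:=q(\bar z)\notin\mathfrak p$. Invert $f$ and put $w=(a+f^{-1}b)*z\in D^\perp$. By \eqref{form}, $q(w)\equiv1\pmod u$.

Consider the operator $r(x)=x*e$ on $D^\perp$. Since $e*e=e$ and $q(e)=1$, identities \eqref{lin} and \eqref{flex} give
\[
r^2(x)=-e*x,\qquad r^3(x)=-(e*x)*e=-x.
\]
By (4), $r\equiv-1\pmod u$. Therefore
\[
w'=\tfrac13\bigl(w-r(w)+r^2(w)\bigr)
\]
satisfies $w'*e=-w'$ and $w'\equiv w\pmod u$. Now $q(w')=q(w'*e)=\rho(q(w'))$, so $q(w')\in1+tR\lp t\rp$. It has a square root $\lambda\in1+tR\lp t\rp$, and we take $v=\lambda^{-1}w'$.
\end{proof}

\begin{lm}[Doubling]\label{double}
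Let $D$ be a subalgebra, and let $v\in D^\perp$ satisfy $q(v)=1$ and $v*e=-v$. Then $D\oplus D*v$ is a subalgebra of twice the rank of $D$. For $x,y\in D$ we have $q(x+y*v)=q(x)+\rho(q(y))$ and
\begin{align*}
x*(y*v)&=-\bigl((y*x)*e\bigr)*v,\\
(x*v)*y&=-\bigl(y*(e*x)\bigr)*v,\\
(x*v)*(y*v)&=(x*y)*e-\theta(\bb x,e\pp)\,y.
\end{align*}
\end{lm}

\begin{proof}
The formula for $q$ follows from $D*v\subset D^\perp$ and \eqref{form}. The $\rho$-linear map $y\mapsto y*v$ is injective, since $v*(y*v)=y$. So $D\oplus D*v$ is free of twice the rank of $D$, with a perfect form. It remains to compute the products.

First, $e*v=-e*(v*e)=-v$. As $v\perp D$, identity \eqref{lin} gives
\[
x*v=-x*(e*v)=v*(e*x),\qquad v*x=-(v*e)*x=(x*e)*v
\]
for all $x\in D$. Using \eqref{lin} again, we get the first two formulas:
\begin{gather*}
x*(y*v)=-v*(y*x)=-\bigl((y*x)*e\bigr)*v,\\
(x*v)*y=\bigl(v*(e*x)\bigr)*y=-\bigl(y*(e*x)\bigr)*v.
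\end{gather*}
For the third, \eqref{lin} gives
\[
(x*v)*(y*v)=-v*\bigl(y*(x*v)\bigr)+\rho(\bb x*v,v\pp)\,y.
\]
The first term on the right is $(x*y)*e$, by the first formula and \eqref{flex}. In the second term, $\bb x*v,v\pp=-\bb x*v,e*v\pp=-\rho\bb x,e\pp$.
\end{proof}

We now apply these lemmas to $(\LL_R,a_0)$ and $(L,a)$ in parallel. By Lemma \ref{plane}, the assignment $a_0\mapsto a$, $a_0*a_0\mapsto b$ defines an isomorphism between subalgebras of rank $2$, that is, an $R\lp u\rp$-linear bijection preserving $q$ and $*$. It sends $\eps$ to $e$.

Suppose that $\varphi:D_0\to D$ is an isomorphism between subalgebras of $\LL_R$ and $L$ of rank less than $8$, with $\varphi(\eps)=e$. After localizing $R$, Lemma \ref{vector} provides $v_0\in D_0^\perp$ and $v\in D^\perp$. The formulas of Lemma \ref{double} are the same on both sides, so
\[
x+y*v_0\longmapsto\varphi(x)+\varphi(y)*v\qquad(x,y\in D_0)
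\]
is an isomorphism $D_0\oplus D_0*v_0\to D\oplus D*v$ extending $\varphi$.

After two such steps the subalgebras have rank $8$. Their orthogonal complements are then zero, so we have an isomorphism $\LL_R\to L$. Inverting $u$ gives an isometry $g$ of $V_R$ that preserves $*$ and satisfies $g(\LL_R)=L$. By Lemma \ref{det}, $g\in L\scrG_\eta(R)$. This proves (ii).

\medskip
Finally, we prove (iii). Let $L\subset V_R$ be a lattice with $L_{R'}=g(\LL_{R'})$, where $R\to R'$ is faithfully flat and $g\in L\scrG_\eta(R')$. Since $g\in\SO(V_{R'},q)$, Theorem \ref{ces} shows that $L=h(\LL_R)$ for some $h\in\SO(V_R,q)$, which need not preserve $*$. So $L$ is free and self-dual, and it contains elements $x=h(a_0)$ and $y=h(\eps)$ with $q(x)=0$ and $\bb x,y\pp=1$. From $R\llp u\rlp\cap R'\lp u\rp=R\lp u\rp$ we get $L=V_R\cap L_{R'}$, and hence $L*L\subset L$. Thus (1) and (2) hold.

The map $g$ identifies $\bar L\otimes_RR'$ with $C\otimes_kR'$, compatibly with the forms and the products, and we view $\bar L$ inside it. By self-duality there is $z\in L$ such that
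\[
\bb s,\bar z\pp=-\tfrac13\operatorname{tr}\bigl(s\star(-):\bar L\to\bar L\bigr)\qquad\text{for all }s\in\bar L.
\]
Lemma \ref{para}(1) shows that $\bar z=\eps$. Put $c=x*(z*y)\in L$. By \eqref{form} and \eqref{flex},
\[
q(c)=0,\qquad \bb c,z\pp=\rho\bb(z*y)*z,x\pp=q(z)\equiv1\pmod u.
\]
By Lemma \ref{para}(2), we have $\bar c+\bar c\star\bar c=\eps$ and $\bb c*c,c\pp\equiv1\pmod u$. The element $\bb c*c,c\pp$ is $\rho$-invariant by \eqref{form}, so it has a cube root $\mu\in1+tR\lp t\rp$. Then $a=\mu^{-1}c$ satisfies (3). It also satisfies (4), because $\overline{a+a*a}=\eps$. This proves (iii), and with it Theorems \ref{main2} and \ref{main}. \qed

\end{document}
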